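# A short proof of the exact max-flow oracle theorem for planar digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karczmarz showed that a planar digraph with integer capacities in $[1,C]$ has an exact max $s,t$-flow oracle with $\tilde O(nr)$ preprocessing time and $\tilde O(n^{3/2}r^{-3/4}\log^2 C)$ query time, for every $r\in[1,n]$. We give a short proof from three classical tools. For each pair of small clusters, we replace the rest of the dual graph by a constant number of shortcuts per pair of boundary vertices. A query then looks only at two clusters and their shortcuts. The proof also lowers the space from $\tilde O(nr)$ to $O(n\sqrt r)$.

## 1. Introduction

Let $G$ be a planar digraph with $n$ vertices, $O(n)$ arcs and integer capacities in $[1,C]$, where $C\ge2$. An *exact oracle* returns the maximum $s,t$-flow value for any query pair $s\neq t$. The notation $\tilde O$ hides factors polylogarithmic in $n$. Arithmetic on $O(\log(nC))$-bit integers has unit cost.

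**Previous results.** Without preprocessing, a query takes $O(n\log n)$ time (Borradaile and Klein [1], Erickson [4]). Łącki, Nussbaum, Sankowski and Wulff-Nilsen [15] compute all answers in $O(n^2\log^3 n)$ time. Karczmarz [12, Theorem 1.1] gave the first oracle with subquadratic preprocessing and sublinear queries. It has $\tilde O(nr)$ preprocessing time and space, and $\tilde O(n^{3/2}r^{-3/4}\log^2C)$ query time. This is still the bound quoted in October 2026 [8], and I know of no other proof of it.

**What is new.** We prove Karczmarz's theorem for all $r$ and $C$, with less space and a slightly better dependence on $C$.

> **Theorem 1.** For every $r\in[1,n]$ there is a deterministic exact oracle with $\tilde O(nr)$ preprocessing time, $O(n\sqrt r)$ space and $\tilde O(n^{3/2}r^{-3/4}\log^{7/4}C)$ query time.

In [12], a query searches for a negative cycle in a dense distance graph of the whole dual. That graph has about $n$ arcs, so the search must be sublinear in the number of arcs. For this purpose [12] develops:

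- a scaling algorithm for minimum-cost circulation;
- closest-pair and near-neighbour structures on Monge matrices;
- a query-time decomposition into partial Monge matrices;
- a path system on a recursive decomposition with simple, disjoint holes.

We need none of these, because our query graph is small. Our one new idea is that, once the clusters containing $s$ and $t$ are fixed, the number of times a minimum cut spirals between them is determined up to an additive constant.

Section 6 also gives a polynomially better trade-off, by substituting a recent algorithm into one step. The other results of [12], on shortest paths and on approximate and dynamic oracles, are not treated here.

**Credit for ideas.** The reduction of flow to parametric negative cycles is due to Venkatesan; see [11, 4]. Boundary distance tables come from Fakcharoenphol and Rao [7]. Charalampopoulos, Mozes and Tebeka [2] store such tables for the exterior of a tuple of pieces. Multiple-source shortest paths in a finite cover appear in [5, 6], and optimization over winding numbers in an annulus appears in [3]. Parts (a) and (b) of Lemma 4 have counterparts in [12]; we prove them here.

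**Tools.** Theorem 1 uses planar duality, Bellman–Ford and the following three results. Versions of all three are also used in [12].

- **T1** (Frederickson [9]). Take a simple $n$-vertex planar graph of maximum degree 3, and $\rho\in[1,n]$. In $O(n\log n)$ time its edges can be partitioned into $O(n/\rho)$ regions. Each region has $O(\rho)$ vertices, of which $O(\sqrt\rho)$ are shared with other regions.
- **T2** (Fakcharoenphol and Rao [7]; Klein, Mozes and Weimann [14]). In a planar digraph of size $n$ with arbitrary arc lengths, one can test for a negative cycle in $\tilde O(n)$ time. If there is none, one can compute shortest paths from a given source in the same time.
- **T3** (Klein [13]). Take a plane digraph of size $n$ with nonnegative lengths, and one of its faces. After $O(n\log n)$ preprocessing, the distance from any vertex of that face to any vertex can be found in $O(\log n)$ time.

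Reweighting by distances from T2 extends T3 to all lengths without negative cycles, with $\tilde O(n)$ preprocessing. Loops and parallel edges can be subdivided before applying T2 or T3.

## 2. Normalization and duality

We view $G=(V,E)$ as an undirected plane graph. Each edge has two directions, called *darts*, and each dart $d$ has a capacity $c(d)$. The reverse of an original arc has capacity 0. We make three changes.

1. Add edges of capacity 0 to make $G$ connected.
2. Replace each vertex by a path with one vertex per incident edge, in rotation order. Give the darts of the path a capacity exceeding the total original capacity, so that no minimum cut splits the path.
3. Replace each capacity $c(d)$ by $Nc(d)+1$, where $N=|E|+1$. An original minimum cut value is recovered by dividing the new one by $N$ and rounding down.

Now $G$ is simple and connected, with $O(n)$ vertices and maximum degree 3. **Every dart has a positive integer capacity.** The total capacity $\Sigma$ is at most $n^{O(1)}C$.

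We identify the darts of the dual $G^*$ with those of $G$. Paths and cycles have no repeated vertices; walks may repeat them. Functions on darts extend to walks by summation.

Fix $s\ne t$ and an $s\to t$ path in $G$. Put $\pi(d)=1$ on the darts of this path, $\pi(d)=-1$ on their reverses, and $\pi(d)=0$ elsewhere. For a dual walk $W$, we call $\pi(W)$ its *winding*.

A dual cycle is either a dart followed by its reverse, or the set of darts leaving some $S\subseteq V$. In the first case its winding is 0, and in the second it is $[s\in S]-[t\in S]$. Hence

$$|\pi(Y)|\le 1\quad\text{for every dual cycle }Y. \tag{1}$$

Let $\lambda^*\ge1$ be the minimum $s,t$-cut value, which equals the maximum flow value. Both sides of a minimum cut are connected. Otherwise we could move a component containing neither $s$ nor $t$ to the other side and lower the capacity. So a minimum cut is a dual cycle $Z$ with

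$$c(Z)=\lambda^*,\qquad \pi(Z)=1 .$$

Define lengths $\ell_\lambda=c-\lambda\pi$. The terms *$\lambda$-shortest* and *$\lambda$-negative* refer to these lengths.

**Lemma 2.** For $\lambda\ge0$, the graph $G^*$ has a $\lambda$-negative cycle if and only if $\lambda>\lambda^*$. Every subpath of $Z$ is $\lambda^*$-shortest.

*Proof.* A negative cycle must have winding 1, so it is an $s,t$-cut of capacity less than $\lambda$. Conversely, $\ell_\lambda(Z)=\lambda^*-\lambda$. In particular $\ell_{\lambda^*}(Z)=0$, so shortening a subpath of $Z$ would give a $\lambda^*$-negative closed walk, and hence a $\lambda^*$-negative cycle. ∎

## 3. A small graph for two connected sets

Let $A,B\subseteq V$ each induce a connected subgraph. This section handles all queries with $s\in A$ and $t\in B$.

Write $\delta(X)$ for the set of edges with exactly one end in $X$. Put $U=A\cup B$ and $k=|\delta(U)|+1$. An edge is *inner* if both of its ends lie in $U$. We use the same word for its darts and its dual edge.

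A *portal* is a face of $G$, that is, a vertex of $G^*$, incident with an edge of $\delta(U)$. There are fewer than $2k$ portals. A face incident with both an inner and a non-inner edge is a portal, because its boundary walk visits both $U$ and $V\setminus U$.

**The graph $H$.** Let $\Phi$ consist of a spanning tree of each component of $G[U]$. Let $H$ be $G^*$ with the duals of the edges of $\Phi$ deleted. Then $H$ is the dual of the contracted graph $G/\Phi$, so it is connected.

The sets $A$ and $B$ contract to vertices $a$ and $b$ of $G/\Phi$, which are faces of $H$. We have $a=b$ exactly when $G[U]$ is connected. A face of $G$ that touches $A$ is a vertex of $H$ lying on $a$, and likewise for $B$ and $b$. Therefore:

- every portal lies on $a$ or on $b$;
- every edge of $G^*$ missing from $H$ has both ends on $a$ or both ends on $b$.

Fix an $a\to b$ path $\Gamma$ in $G/\Phi$. Given $s\in A$ and $t\in B$, extend $\Gamma$ by edges of $\Phi$ to an $s\to t$ path in $G$, and use that path to define $\pi$. **On $H$, the function $\pi$ does not depend on $s$ or $t$.**

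Let $F$ be the largest integer in $[0,\Sigma]$ for which $H$ has no $F$-negative cycle. A negative cycle has positive winding, so it stays negative as $\lambda$ grows. Thus $H$ has no $\lambda$-negative cycle for any $\lambda\in[0,F]$, and binary search with T2 finds $F$ in $\tilde O(n\log C)$ time. By Lemma 2, $\lambda^*\le F$ for every query.

**Shortcuts.** A *shortcut* is a walk $X$ in $H$ between two portals. We store it as a single arc labelled with $c(X)$ and $\pi(X)$. Section 4 proves the following.

> **Key Lemma.** In $\tilde O(n\log C+k^2)$ time one can compute $O(k^2)$ shortcuts with the following property. Take any query $s\in A$, $t\in B$ with $\lambda^*<F$, and any two portals $u,v$ on its cycle $Z$. Then one of the shortcuts is a $\lambda^*$-shortest $u\to v$ walk in $H$.

Let $K$ be the digraph formed by these shortcuts and the inner darts of $G^*$. Its size is $O(|U|+k^2)$.

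**Lemma 3.** For $\lambda\in[0,F]$, the graph $K$ has a $\lambda$-negative cycle if and only if $\lambda>\lambda^*$.

*Proof.* A cycle in $K$ expands to a closed walk in $G^*$ of the same length. So Lemma 2 gives the "only if" direction.

Now let $\lambda^*<\lambda\le F$. Since $\ell_F(Z)<0$, the cycle $Z$ is not contained in $H$, so it has an inner dart. Each maximal run of non-inner darts of $Z$ is a path in $H$ between two portals. Replace each run by a $\lambda^*$-shortest shortcut.

This gives a closed walk $Z'$ in $K$ with $c(Z')-\lambda^*\pi(Z')\le0$. Capacities are positive, so $c(Z')>0$ and therefore $\pi(Z')>0$. Hence $\ell_\lambda(Z')<0$. ∎

**Answering a query.** We store $K$, $F$, $\Phi$ and the two ends of $\Gamma$ in $G$. Given $s$ and $t$, we compute $\pi$ on the inner darts in $O(|U|)$ time. We then find $\lambda^*$ by binary search using Lemma 3. Each test for a negative cycle in $K$ has three steps.

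1. Test the planar graph of inner darts with T2.
2. If it has no negative cycle, run T2 in it from every portal.
3. Run Bellman–Ford on the portals alone. The arcs are the shortcuts and the distances from step 2.

This is correct because a cycle that uses a shortcut splits at portals into shortcuts and inner paths. The query time is

$$\tilde O\big((k|U|+k^3)\log C\big). \tag{2}$$

## 4. Proof of the Key Lemma

If $a=b$, then $\Gamma$ is empty and $\pi=0$ on $H$. One ordinary shortest path per pair of portals suffices, and T3 gives their lengths.

So assume $a\ne b$. Fix a vertex $x$ on $a$ and a vertex $y$ on $b$. Shortest walks are taken in $H$, and all parameters lie in $[0,F]$.

### 4.1 Windings of shortest paths

Let $W$ be $\lambda$-shortest and $W'$ be $\lambda'$-shortest, with the same start and the same end. Adding the inequalities $\ell_\lambda(W)\le\ell_\lambda(W')$ and $\ell_{\lambda'}(W')\le\ell_{\lambda'}(W)$ shows that

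$$\lambda<\lambda'\ \Longrightarrow\ \pi(W)\le\pi(W'). \tag{3}$$

We may draw one new edge inside the face $a$, or one inside $b$, or both, and give the new darts $\pi=0$. Then (1) still holds. Indeed, in $G/\Phi$ this only splits an end vertex of $\Gamma$ in two, and $\Gamma$ remains a path that avoids the new edges.

**Lemma 4.**

(a) A path in $H$ with both ends on $a$, or both ends on $b$, has winding in $\{-1,0,1\}$.

(b) Let $u,u'$ lie on one of the faces $a,b$, and let $v,v'$ lie on the other. For every $\lambda$-shortest $u\to v$ path $P$ there is a $\lambda$-shortest $u'\to v'$ path $P'$ with $|\pi(P)-\pi(P')|\le2$.

(c) Suppose $Z$ visits both a vertex on $a$ and a vertex on $b$. Then there are $\lambda^*$-shortest paths $P\colon x\to y$ and $Q\colon y\to x$ with $|\pi(P)+\pi(Q)|\le5$.

*Proof.* (a) Close the path by a new edge inside the face and apply (1).

(b) Extend $P$ to a shortest-path tree from $u$, and let $P''$ be its $u\to v'$ path. Ignoring directions, the tree contains a path from $v$ to $v'$. That path has winding $\pi(P'')-\pi(P)$, so (a) gives $|\pi(P'')-\pi(P)|\le1$. Now extend $P''$ to a tree of shortest paths into $v'$, and let $P'$ be its $u'\to v'$ path. The same argument gives $|\pi(P')-\pi(P'')|\le1$.

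(c) We find subpaths $P_0,Q_0$ of $Z$ that lie in $H$, run from $a$ to $b$ and from $b$ to $a$ respectively, and satisfy $|\pi(P_0)+\pi(Q_0)|\le1$. They are $\lambda^*$-shortest by Lemma 2, so applying (b) to each proves the claim.

If a vertex of $Z$ lies on both faces, take that single vertex as both $P_0$ and $Q_0$.

Otherwise, cut $Z$ at all its vertices on $a$ or $b$. Some piece $P_0$ runs from $a$ to $b$, and another piece $Q_0$ runs from $b$ to $a$. Neither contains an edge with both ends on $a$ or both ends on $b$, so both lie in $H$. Join their ends on $a$ by a new edge inside $a$, unless these ends coincide, and do the same for $b$. The result is a cycle of winding $\pi(P_0)+\pi(Q_0)$, and (1) applies. ∎

### 4.2 Probes

A *probe at $\mu$* is a set of $O(k^2)$ shortcuts. For each ordered pair of portals $u,v$ and each residue $i$ modulo 29, it contains a $u\to v$ walk that minimizes $\ell_\mu$ among those with winding congruent to $i$.

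**Lemma 5.** If $2\mu$ is an integer and $0\le\mu<F$, a probe at $\mu$ can be computed in $\tilde O(n+k^2)$ time.

*Proof.* Form the cyclic cover $\hat H$ with vertex set $V(H)\times\mathbb Z_{29}$. Each dart $d\colon u\to v$ gives darts $(u,i)\to(v,i+\pi(d))$ with the same $c$ and $\pi$. The vertex $(v,i)$ inherits the rotation of $v$. Walks from $(u,0)$ to $(v,i)$ correspond to $u\to v$ walks in $H$ with winding congruent to $i$.

The boundaries of $a$ and $b$ have winding $\pm1$. So each lifts to a single face, which passes through all copies of its vertices. In particular, $\hat H$ is connected. Every other face has winding 0 and lifts to 29 faces. The Euler characteristic of $\hat H$ is therefore $29\cdot2-2\cdot28=2$, so $\hat H$ is a plane graph. Two applications of T3 give all distances between copies of portals.

To obtain windings as well as lengths, use the lengths $\ell_{\mu+\varepsilon}=\ell_\mu-\varepsilon\pi$ with $\varepsilon=1/(4|V(\hat H)|)$. Since $\mu+\varepsilon\le F$, there is no negative cycle. Every path $X$ in $\hat H$ has $\ell_\mu(X)\in\frac12\mathbb Z$ and $\varepsilon|\pi(X)|<\frac14$. So a $(\mu+\varepsilon)$-shortest path $X$ is also $\mu$-shortest. Rounding its length to the nearest multiple of $\frac12$ gives $\ell_\mu(X)$, and hence $\pi(X)$ and $c(X)$. ∎

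One probe serves a whole interval of parameters, provided the windings vary little on that interval.

**Lemma 6.** Let $p\le\lambda\le q$, and let $u,v$ be portals. Suppose there are a $p$-shortest $u\to v$ walk $W_p$ and a $q$-shortest $u\to v$ walk $W_q$ with $\pi(W_q)-\pi(W_p)\le14$. Then a probe at $\mu=(p+q)/2$ contains a $\lambda$-shortest $u\to v$ walk.

*Proof.* This is clear if $p=q$, so let $h=(q-p)/2>0$. Choose a $\lambda$-shortest $u\to v$ walk $W$ with $\pi(W_p)\le\pi(W)\le\pi(W_q)$. By (3), any choice works when $p<\lambda<q$. When $\lambda$ is $p$ or $q$, take $W_p$ or $W_q$.

Let $X$ be the probe's $u\to v$ walk with $\pi(X)\equiv\pi(W)\pmod{29}$, so that $\ell_\mu(X)\le\ell_\mu(W)$. If $\pi(X)\ge\pi(W)+29$, then

$$\ell_q(X)-\ell_q(W)=\ell_\mu(X)-\ell_\mu(W)-h\big(\pi(X)-\pi(W)\big)\le-29h,$$

$$\ell_q(W)-\ell_q(W_q)=\ell_\lambda(W)-\ell_\lambda(W_q)+(q-\lambda)\big(\pi(W_q)-\pi(W)\big)\le28h .$$

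Adding these gives $\ell_q(X)<\ell_q(W_q)$, a contradiction. Symmetrically, $\pi(X)\le\pi(W)-29$ would give $\ell_p(X)<\ell_p(W_p)$. So $\pi(X)=\pi(W)$, and therefore $\ell_\lambda(X)\le\ell_\lambda(W)$. ∎

### 4.3 Four probes suffice

For each integer $\lambda\in[0,F-1]$, let $P_\lambda\colon x\to y$ and $Q_\lambda\colon y\to x$ be the $\lambda$-shortest paths that T2 would return. By (3), both $\pi(P_\lambda)$ and $\pi(Q_\lambda)$ are nondecreasing in $\lambda$. Put

$$w(\lambda)=\pi(P_\lambda)+\pi(Q_\lambda),$$

$$\alpha=\max\big(\{0\}\cup\{\lambda: w(\lambda)<-5\}\big),\qquad \beta=\min\big(\{F-1\}\cup\{\lambda: w(\lambda)>5\}\big).$$

Binary search finds $\alpha$ and $\beta$ in $\tilde O(n\log C)$ time. Our shortcuts are the probes at

$$F/2,\qquad \alpha,\qquad \beta,\qquad (\alpha+\beta)/2 .$$

Lemma 5 gives the required time bound. For correctness, take a query with $\lambda^*\le F-1$ and portals $u,v$ on $Z$.

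*Case 1: $u$ and $v$ both lie on $a$, or both lie on $b$.* By Lemma 4(a), the windings of any two $u\to v$ paths differ by at most 2. Apply Lemma 6 with $p=0$ and $q=F$. The probe at $F/2$ contains a $\lambda^*$-shortest $u\to v$ walk.

*Case 2: one of $u,v$ lies on $a$ and the other on $b$.* Let $P,Q$ be the paths from Lemma 4(c). By (3),

$$w(\lambda)\ge\pi(P)+\pi(Q)\ge-5\ \text{ for }\lambda>\lambda^*,\qquad w(\lambda)\le\pi(P)+\pi(Q)\le5\ \text{ for }\lambda<\lambda^*.$$

Hence $\alpha\le\lambda^*\le\beta$. If $\lambda^*$ equals $\alpha$ or $\beta$, the probe at that value contains the required walk.

Otherwise, put $p=\alpha+1$ and $q=\beta-1$, so that $p\le\lambda^*\le q$. By the definitions of $\alpha$ and $\beta$,

$$\big(\pi(P_q)-\pi(P_p)\big)+\big(\pi(Q_q)-\pi(Q_p)\big)=w(q)-w(p)\le10 .$$

Both summands are nonnegative, so each is at most 10. Apply Lemma 4(b) to $P_p$ and $P_q$ if $u$ lies on $a$ and $v$ on $b$, and to $Q_p$ and $Q_q$ otherwise. This gives a $p$-shortest and a $q$-shortest $u\to v$ path whose windings differ by at most $10+2+2=14$. By Lemma 6, the probe at $(p+q)/2=(\alpha+\beta)/2$ contains a $\lambda^*$-shortest $u\to v$ walk.

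This proves the Key Lemma. ∎

## 5. Connected clusters

**Lemma 7.** For $\rho\in[1,n]$, one can cover $V$ in $O(n\log n)$ time by $O(n/\rho)$ sets, called *clusters*, such that each cluster $A$ induces a connected subgraph, $|A|=O(\rho)$ and $|\delta(A)|=O(\sqrt\rho)$.

*Proof.* Give each $X\subseteq V$ the weight $|X|+\sqrt\rho\,|\delta(X)|$. The weight of a union is at most the sum of the weights.

Apply T1 and assign each vertex to one region containing it. An edge leaving the set assigned to a region is incident with a shared vertex of that region. Degrees are at most 3, so each assigned set has weight $O(\rho)$. Split these sets into their connected components, called *blocks*. The blocks have total weight $O(n)$, and each has weight at most some $M=\Theta(\rho)$.

Contract the blocks and take a rooted spanning tree of the resulting graph. While some node $z$ has proper descendants of total weight greater than $M$, take a lowest such $z$. Each child subtree of $z$ weighs at most $2M$, so some of these subtrees together weigh between $M$ and $3M$. Output their union with $z$ as a cluster, and delete them while keeping $z$. What remains at the end weighs at most $2M$ and forms the last cluster.

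This takes one bottom-up pass. Each cluster is connected and weighs at most $4M$. Each cluster except the last removes weight at least $M$, so there are $O(n/\rho)$ clusters. ∎

## 6. The oracle

**Theorem 8.** For every $\rho\in[1,n]$ there is a deterministic exact oracle with $\tilde O(n^3\rho^{-2}\log C)$ preprocessing time, $O(n^2/\rho)$ space and $\tilde O(\rho^{3/2}\log C)$ query time.

*Proof.* Compute the clusters of Lemma 7, and record one cluster containing each vertex. Build the structure of Section 3 for each of the $O(n^2/\rho^2)$ ordered pairs $(A,B)$ of clusters, including those with $A=B$.

Here $|U|=O(\rho)$ and $k=O(\sqrt\rho)$. So each pair takes $\tilde O(n\log C)$ time and leaves $O(\rho)$ stored words. A query uses one pair with $s\in A$ and $t\in B$. By (2), it takes $\tilde O(\rho^{3/2}\log C)$ time. ∎

**Proof of Theorem 1.** Let $L=\log_2C\ge1$. If $r\ge L$, apply Theorem 8 with $\rho=n\sqrt{L/r}$, which lies in $[1,n]$. Then:

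- the preprocessing time is $\tilde O(n^3\rho^{-2}L)=\tilde O(nr)$;
- the space is $O(n^2/\rho)=O(n\sqrt r)$;
- the query time is $\tilde O(\rho^{3/2}L)=\tilde O(n^{3/2}r^{-3/4}L^{7/4})$.

If $r<L$, store only the graph. Answer each query by binary search, using Lemma 2 and T2. This takes $\tilde O(nL)$ time, which is within the bound because $(L/r)^{3/4}>1$. ∎

**A further improvement.** The graph $K$ is explicit and has $O(\rho)$ arcs, so any general negative-cycle algorithm can be run on it. Haeupler, Jiang and Saranurak [10] give a deterministic one for digraphs with $m$ arcs and integer lengths in $[-D,D]$, running in $\tilde O(m)\log(mD)$ time. See also the independent work of Li [16]. Using it for each test in the binary search gives the following, which is not needed for Theorem 1.

**Corollary 9.** The query time in Theorem 8 can be reduced to $\tilde O(\rho\log^2C)$.

For polynomially bounded capacities, $\rho=n^{3/4}$ gives $\tilde O(n^{3/2})$ preprocessing time, $O(n^{5/4})$ space and $\tilde O(n^{3/4})$ query time. The trade-off in [12] reaches this query time only with $\tilde O(n^2)$ preprocessing.
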